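\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Knotting solid tori and reducible surgery]{Knotting contact solid tori and reducible Legendrian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Yasui's theorem that infinitely many knots in $S^3$ have reducible Legendrian surgeries, with coefficients arbitrarily far below their maximal Thurston-Bennequin numbers. We squeeze a solid torus in the standard contact $\R^3$ to a thin neck and reroute the neck along a Legendrian arc. A 3-coloring shows that the resulting solid torus is knotted. No Stein structures, handle calculus or classification of contact structures are used.
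\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The maximal Thurston-Bennequin number $\overline{tb}(K)$ of a knot $K$ in $S^3$ determines which Dehn surgeries along $K$ are Legendrian surgeries in the standard tight contact structure: they are the integral surgeries with coefficient less than $\overline{tb}(K)$. Motivated by the cabling conjecture, Lidman and Sivek~\cite{LSi} studied when such a surgery can be reducible. They proved that this is impossible if $\overline{tb}(K)\geq 0$, and they conjectured that it is impossible for every knot. Yasui found counterexamples.

\begin{theorem}[Yasui~\cite{Y}]\label{thm:main}
For every positive integer $N$, there are infinitely many knots $K$ in $S^3$ with the following property. Some Legendrian surgery along $K$ in the standard tight contact structure is reducible and has coefficient at most $\overline{tb}(K)-N$.
\end{theorem}

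The $pq$-surgery along the $(p,q)$-cable of a non-trivial knot is reducible for $p\geq 2$, so the problem is to find such cables with $tb$ much larger than $pq$. As noted in \cite{LSi}, the $(n,-1)$-cable of the unknot is again an unknot, and hence has $\overline{tb}=-1>-n$. Yasui's idea is to keep this Legendrian unknot while making its companion knotted. He places it in the boundary of $S^1\times D^3$ and attaches a canceling Stein 2-handle. He then identifies the resulting knot by handle calculus, and the resulting contact structure by Eliashberg's theorems on Stein handlebodies and on the uniqueness of the fillable contact structure on $S^3$. McCullough~\cite{Mc} obtained more examples by the same argument. Legendrian cables with $tb>pq$ were later characterized through convex surface theory by Chakraborty, Etnyre and Min~\cite{CEM}, and Etnyre, Li and Tosun~\cite{ELT} showed that their companions must be Lagrangian slice. To our knowledge, all previous examples with knotted companion come from Yasui's method.

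In this paper, we start from the same unknot as Yasui, but we knot its companion directly in $\R^3$. We show that a solid torus which crosses a plane suitably has a knotted contact embedding into $\R^3$ (Proposition~\ref{prop:knotting}). A contact embedding preserves the quantity $tb-pq$ for Legendrian curves on the boundary, so it remains only to put the unknot in a suitable position, which is done with a front without crossings (Lemma~\ref{lem:example}). The one result we quote from contact topology is that an arc can be approximated by Legendrian arcs. We never need to draw the new knot, determine its knot type, or keep track of a framing.

Our embedding is a version, for arcs, of the Legendrian satellite construction (see Ng and Traynor~\cite{NT}). It is modeled on the familiar way of producing Lagrangian slice knots by attaching a band to a Legendrian unlink (cf.\ \cite{CNS}). The route of the arc and the coloring are borrowed from the usual ribbon presentation of the square knot.

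\section{Legendrian arcs and notation}\label{sec:prelim}
This section collects the standard facts that we use. A general reference for contact topology is \cite{Ge}.

\subsection{Legendrian arcs}
The complement of a point in the standard contact $S^3$ is $\R^3$ with the contact form
\[
\alpha=dz+x\,dy=dw-y\,dx,\qquad\text{where } w=z+xy.
\]
We use the coordinates $(x,y,w)$ here and in Section~\ref{sec:method}, and the coordinates $(x,y,z)$ for the front diagram in Section~\ref{sec:example}. Let $P$ denote the plane $\{x=0\}$.

The first fact is the usual approximation by zigzags.

\begin{lemma}[see {\cite[Section~3.3]{Ge}}]\label{lem:approx}
A smoothly embedded compact arc in $\R^3$ which is Legendrian near its end points can be $C^0$-approximated by embedded Legendrian arcs, keeping a neighborhood of the end points fixed.
\end{lemma}

The second is the standard neighborhood of a Legendrian arc. We include a proof, since we need control near the ends.

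\begin{lemma}\label{lem:nbhd}
Let $\gamma\colon[-\delta,\delta]\to\R^3$ be an embedded Legendrian arc with $\gamma(s)=(s,0,0)$ near $s=\pm\delta$. Then for small $\eta>0$ there is a contact embedding $\psi\colon[-\delta,\delta]\times[-\eta,\eta]^2\to\R^3$ which satisfies $\psi(s,0,0)=\gamma(s)$ and is the identity near the two faces $x=\pm\delta$.
\end{lemma}

\begin{proof}
The projection $c$ of $\gamma$ to the $(x,y)$-plane is an immersion. Let $\nu$ be its left unit normal. The map $(s,u)\mapsto c(s)+u\nu(s)$ has Jacobian $D(s,u)>0$ for small $u$. Replacing the coordinate $u$ by $\int_0^uD(s,v)\,dv$, we obtain an area preserving immersion $g$ of a thin rectangle which extends $c$ and is the identity near the two ends. Thus $g^*(y\,dx)-y\,dx=dh$ for some function $h$. Since $\gamma$ is Legendrian, we can choose the constant in $h$ so that $h(s,0)$ is the $w$-coordinate of $\gamma(s)$. Then $h=0$ near both ends. The immersion $\psi(x,y,w)=(g(x,y),\,w+h(x,y))$ preserves $\alpha$ and extends the embedding $\gamma$, so it is an embedding for small $\eta$.
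\end{proof}

\subsection{Cables and colorings}
Let $V\subset\R^3$ be a compact solid torus with core $J$. A simple closed curve on $\partial V$ which is homologous to $p$ Seifert longitudes plus $q$ meridians is called a \textit{$(p,q)$-curve}. Its knot type is the cable $C_{p,q}(J)$, and $\partial V$ induces the framing $pq$ on it. For a Legendrian $(p,q)$-curve $\mathcal{L}$, the contact framing minus the framing induced by $\partial V$ is therefore
\begin{equation}\label{eq:tw}
tw(\mathcal{L},\partial V)=tb(\mathcal{L})-pq.
\end{equation}
A contact embedding $V\to\R^3$ preserves these two framings and the orientation. Hence it preserves $tw$.

Suppose that $J$ is non-trivial and $p\geq2$. We use two classical facts.
\begin{itemize}
\item[(C1)] The $pq$-surgery along $C_{p,q}(J)$ is reducible. Indeed, it is the connected sum of a lens space of order $p$ and the $q/p$-surgery along $J$ (\cite[Corollary~7.3]{Go}), and the latter is not $S^3$ (\cite{GL}).
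\item[(C2)] The Seifert genus satisfies $g(C_{p,q}(J))\geq p\,g(J)\geq p$ (\cite{Sc}).
\end{itemize}

A \textit{3-coloring} of a knot diagram, in the sense of Fox, assigns an element of $\Z/3$ to each arc so that passing under an arc of color $b$ changes the color $a$ to $2b-a$. The number of 3-colorings is a knot invariant, so a knot with a non-constant 3-coloring is non-trivial. Note that passing under two arcs of the same color in succession restores the original color.

\section{The method}\label{sec:method}
In this section we prove the following proposition.

\begin{proposition}\label{prop:knotting}
Let $V\subset\R^3$ be a compact solid torus with core $U$. Suppose that the unbounded component of $P\setminus V$ contains a loop $\mu$ whose linking number with $U$ is odd. Then there is a contact embedding $F\colon V\to\R^3$ such that $F(U)$ is a non-trivial knot.
\end{proposition}

\begin{proof}
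Fix $R$ such that $|y|,|w|\leq R$ on $V$. By the assumption, we may base $\mu$ at a point $o\in P$ with $w>R$. Perturb $U$ to be transverse to $P$. Choose $\delta>0$ so that, for all $|t|\leq3\delta$, the plane $\{x=t\}$ is transverse to $U$ and the translate $\mu+(t,0,0)$ is disjoint from $V$.

\begin{step}[Squeeze]\label{step1}
Fix a smooth function $\beta\colon\R\to[0,1]$ which is $0$ for $|x|\leq\delta$ and $1$ for $|x|\geq2\delta$. For $0<\eps\leq1$, put $f=\eps+(1-\eps)\beta$ and
\[
\phi_\eps(x,y,w)=\bigl(x,\ f(x)y+f'(x)w,\ f(x)w\bigr).
\]
This is a diffeomorphism of $\R^3$ with $\phi_\eps^*\alpha=f\alpha$, and $\phi_1$ is the identity. The image $\phi_\eps(V)$ lies in the union of the thin neck
\[
N_\eps=\{|x|\leq\delta,\ |y|\leq\eps R,\ |w|\leq\eps R\}
\]
and the closed set
\[
A=\bigl(V\cap\{|x|\geq2\delta\}\bigr)\cup\{\delta\leq|x|\leq2\delta,\ |w|\leq R\}.
\]
Since $A$ does not depend on $\eps$, we can choose a new route for the neck first, and its thickness afterwards.
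\end{step}

\begin{step}[Reroute]\label{step2}
Let $\ell_\pm$ be the loop which goes from $o$ parallel to the $x$-axis to the plane $\{x=\pm3\delta\}$, runs once around the translate of $\mu$ in this plane, and comes back the same way. It is homotopic to $\mu$ in the complement of $V$. It is also disjoint from $A\cup N_1$, which contains $\phi_\eps(U)$ for every $\eps$. Hence
\begin{equation}\label{eq:odd}
lk(\ell_\pm,\phi_\eps(U))\text{ is odd for every }\eps.
\end{equation}

Consider the path which runs from $(-\delta,0,0)$ to $o$ in the slab $\{|x|<\delta\}$, then around $\ell_+$, then around $\ell_-$, and finally from $o$ to $(\delta,0,0)$ in the slab, starting and ending along the $x$-axis. By general position and Lemma~\ref{lem:approx}, there is a $C^0$-close embedded Legendrian arc $\gamma\colon[-\delta,\delta]\to\R^3$ which satisfies $\gamma(s)=(s,0,0)$ near $s=\pm\delta$ and meets $A$ only at its end points.

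Let $\psi$ be given by Lemma~\ref{lem:nbhd}. For small $\eps$, it is defined on $N_\eps$, and $\psi(N_\eps\setminus A)$ is disjoint from $A$. Indeed, $\psi$ is the identity near the ends of the neck, and it sends the rest of the neck close to a compact subarc of $\gamma$ which misses $A$. Fix such an $\eps$, and extend $\psi|_{N_\eps}$ over $A$ by the identity. Then $F=\psi\circ\phi_\eps|_V$ is a contact embedding.
\end{step}

\begin{step}[Color]\label{step3}
The knot $\phi_\eps(U)$ consists of the two tangles $T_\pm=\phi_\eps(U)\cap\{\pm x\geq\delta\}$ and a braid in $N_\eps$. The braid has an even number of strands, since $P$ separates $\R^3$. Thus $F(U)$ consists of $T_-$, $T_+$ and a bundle of an even number of strands following $\gamma$.

Project to the $(x,w)$-plane, where $T_-$ and $T_+$ have disjoint images. After a small smooth perturbation and an isotopy inside the tube around $\gamma$, we obtain a diagram of $F(U)$ in which the bundle is thin and its strands are parallel, except in one short stretch, away from all other crossings, which contains all their braiding and twisting. See Figure~\ref{fig:color}.

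The arc $\gamma$ crosses $T_\pm$ only while it follows $\ell_\pm$, and it passes under $T_\pm$ an odd number of times. To see the parity, close up this part of $\gamma$ near $o$. By \eqref{eq:odd}, the resulting loop passes under $\phi_\eps(U)$ an odd number of times. All these crossings are with $T_\pm$, since the loop does not reach the opposite side of the slab and stays in $\{w>R\}$ while it is in the slab.

Give $T_-$ the color $0$ and $T_+$ the color $1$. Start all strands of the bundle at $T_-$ with the color $0$, and continue the colors along $\gamma$. The strands always share one color, so their braiding changes nothing. Any strand which passes under the bundle passes under an even number of arcs of one color, so it emerges with its original color; we give the short arcs in between the colors dictated by the rule. This applies to $T_-$, to $T_+$ and to the bundle itself. Hence the color of the bundle changes only when it passes under $T_+$ or $T_-$. By the previous paragraph, the total change is
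\[
0\ \longmapsto\ 2\cdot1-0=2\ \longmapsto\ 2\cdot0-2=1\quad\text{in }\Z/3.
\]
So the bundle arrives at $T_+$ with the color of $T_+$. We have obtained a non-constant 3-coloring, and $F(U)$ is non-trivial.\qedhere
\end{step}
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw[thick] (3,0) ++(124:1) arc (124:176:1);
\draw[thick] (3,0) ++(184:1) arc (184:463:1);
\draw[thick] (-3,0) ++(4:1) arc (4:103:1);
\draw[thick] (-3,0) ++(124:1) arc (124:356:1);
\draw[thick,double,double distance=3pt,rounded corners=5pt]
 (-2,0)--(-1,0)--(1,1.4)--(2.6,1.4)--(2.6,0.3)--(3.4,0.3)--(3.4,0.76);
\draw[thick,double,double distance=3pt,rounded corners=5pt]
 (3.4,1.07)--(3.4,2)--(-3.4,2)--(-3.4,0.3)--(-2.6,0.3)--(-2.6,0.76);
\draw[thick,double,double distance=3pt,rounded corners=5pt]
 (-2.6,1.07)--(-2.6,1.4)--(-1,1.4)--(-0.2,0.84);
\draw[thick,double,double distance=3pt,rounded corners=5pt]
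 (0.2,0.56)--(1,0)--(2,0);
\node at (-3,-0.45) {$T_-$};
\node at (3,-0.45) {$T_+$};
\node at (-4.25,0) {$0$};
\node at (4.25,0) {$1$};
\node at (-1.5,-0.33) {$0$};
\node at (0,2.33) {$2$};
\node at (1.5,-0.33) {$1$};
\end{tikzpicture}
\caption{Schematic picture of $F(U)$ and its 3-coloring. The coloring survives any twisting or knotting of the bundle.}
\label{fig:color}
\end{center}
\end{figure}

\section{Example}\label{sec:example}
We now apply the method to an unknot and deduce Theorem~\ref{thm:main}.

\subsection{The unknot as a cable}
Fronts are drawn in the $(y,z)$-plane $P$, and a Legendrian knot is recovered from its front by $x=-dz/dy$.

\begin{lemma}\label{lem:example}
For each $n\geq2$, there are a solid torus $V_n$ satisfying the assumption of Proposition~\ref{prop:knotting} and a Legendrian $(n,-1)$-curve $\mathcal{L}_n\subset\partial V_n$ with $tw(\mathcal{L}_n,\partial V_n)=n-1$.
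\end{lemma}

\begin{proof}
Take a front in $\{z\leq1\}$ with two cusps and no crossings such that, over the interval $0\leq y\leq2\pi n$, its upper arc is $z=\cos y$ and its lower arc lies below $z=-2$. It represents a Legendrian unknot $\mathcal{L}_n$ with $tb=-1$. Let $C\subset P$ be the graph given by $z=2\cos y$ over this interval and by $z=2$ elsewhere, smoothed at the two junctions. Adding the point at infinity, we regard $C$ as a smooth unknot in $\R^3\cup\{\infty\}$. See Figure~\ref{fig:front}.

Over the interval, the vector from $C$ to the upper arc of $\mathcal{L}_n$ is $(\sin y,\,0,\,-\cos y)$, which makes $n$ left-handed full turns. The diagram has no other crossings. Hence $C\cup\mathcal{L}_n$ is the $(2,-2n)$ torus link, that is, $\mathcal{L}_n$ is a $(1,-n)$-curve on the boundary of a tubular neighborhood of $C$. Let $V_n$ be the complementary solid torus, which lies in $\R^3$ because $\infty\in C$. Meridian and longitude are exchanged in passing to $V_n$, so $\mathcal{L}_n$, suitably oriented, is an $(n,-1)$-curve on $\partial V_n$. By \eqref{eq:tw}, we have $tw(\mathcal{L}_n,\partial V_n)=n-1$.

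Finally, replace the part of $C$ near infinity by a large semicircle in $P$. The resulting loop lies in the unbounded component of $P\setminus V_n$ and links the core of $V_n$ once.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw[very thick,domain=-2:-0.63,samples=40] plot (\x,{0.9+0.15*cos(180*\x)});
\draw[very thick,domain=-0.37:1.37,samples=40] plot (\x,{0.9+0.15*cos(180*\x)});
\draw[very thick,domain=1.63:2,samples=15] plot (\x,{0.9+0.15*cos(180*\x)});
\draw[very thick,line join=round] (2,1.05) .. controls (3,1.05) and (3.2,0) .. (4,0)
 .. controls (3,0) and (2.5,-0.8) .. (0,-0.8)
 .. controls (-2.5,-0.8) and (-3,0) .. (-4,0)
 .. controls (-3.2,0) and (-3,1.05) .. (-2,1.05);
\draw (-4.6,1.55)--(-2,1.55);
\draw[domain=-2:-1.57,samples=20] plot (\x,{0.9+0.65*cos(180*\x)});
\draw[domain=-1.43:0.43,samples=60] plot (\x,{0.9+0.65*cos(180*\x)});
\draw[domain=0.57:2,samples=50] plot (\x,{0.9+0.65*cos(180*\x)});
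\draw (2,1.55)--(4.6,1.55);
\node at (4.2,1.82) {$C$};
\node at (3.3,-0.55) {$\mathcal{L}_n$};
\end{tikzpicture}
\caption{The front of $\mathcal{L}_n$ and the curve $C\subset P$ ($n=2$, not to scale)}
\label{fig:front}
\end{center}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq2$, let $F\colon V_n\to\R^3$ be given by Proposition~\ref{prop:knotting}, and let $K_n$ be the knot type of $F(\mathcal{L}_n)$. This curve lies on $\partial F(V_n)$ and winds $n$ times along the core. Thus $K_n=C_{n,q}(J_n)$ for some integer $q$ and some non-trivial knot $J_n$. Since $F$ preserves $tw$, equation \eqref{eq:tw} gives
\[
tb(F(\mathcal{L}_n))=nq+n-1.
\]
Stabilize $F(\mathcal{L}_n)$ exactly $n-2$ times. The Legendrian surgery along the resulting knot has coefficient $nq\leq\overline{tb}(K_n)-(n-1)$, and it is reducible by (C1). So $K_n$ has the required property whenever $n>N$. By (C2), the genus of $K_n$ is at least $n$, and therefore infinitely many of these knots are distinct.
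\end{proof}

\begin{remark}\label{rem:values}
The proof does not need the values of $q$ and $\overline{tb}(K_n)$, but both are $-1$, as in Yasui's examples. Indeed, by \cite[Proposition~1.4]{LSi}, a reducible Legendrian surgery with a lens space summand of order $n$ has coefficient $-n$. Hence $q=-1$ and $tb(F(\mathcal{L}_n))=-1$. This value is maximal by the theorem of Lidman and Sivek recalled in Section~\ref{sec:intro}. We have not specified the companions $J_n$, so our argument does not replace the computation of $\overline{tb}$ for the explicit family of cables in \cite{Y}.
\end{remark}

\subsection{Variant of the method}
One can also obtain infinitely many examples for a fixed $n$. Let $2j+1$ be a prime. In Step~\ref{step2}, let $\gamma$ follow the loop $\ell_+\ell_-$ exactly $j$ times, and in Step~\ref{step3}, use colors in $\Z/(2j+1)$. Each round subtracts $2$ from the color of the bundle, so the bundle arrives at $T_+$ with the color $-2j=1$. Hence $2j+1$ divides the determinant of the companion $J$, and infinitely many Alexander polynomials $\Delta_J(t)$ occur as $j$ varies. By Remark~\ref{rem:values}, the resulting knot is $C_{n,-1}(J)$, whose Alexander polynomial is $\Delta_J(t^n)$. Thus, for each $n\geq2$, infinitely many knots with $\overline{tb}=-1$ have a reducible $(-n)$-surgery.

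\end{document}
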